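# The Chinese Remainder problem for locally finite varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a locally finite variety of finite signature, recognizing Chinese Remainder tuples of congruences is coNP-complete if the variety has no Taylor term, and takes quasi-polynomial time otherwise. For algebras generating a variety with a difference term it takes polynomial time. This includes semilattices, and so answers a question of Campercholi, Castaño and Zigarán.

## 1. Introduction

Let $\theta_1,\dots,\theta_k$ be congruences of an algebra $\mathbf A$. A *system* is a tuple $(a_1,\dots,a_k)$ with $(a_i,a_j)\in\theta_i\vee\theta_j$ for all $i,j$. A *solution* is an element $a$ with $(a,a_i)\in\theta_i$ for all $i$. The congruences form a *CR tuple* if every system has a solution. CRT$(\mathcal V)$ is the problem of deciding this for finite $\mathbf A\in\mathcal V$, given by operation tables. All input signatures are finite.

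### Previous results

Campercholi, Castaño and Zigarán [CCZ] proved the following.

* The problem is coNP-complete, already for sets.
* It is in P for vector spaces, distributive nearlattices and dual discriminator varieties.
* It is in P or coNP-complete for each variety generated by a two-element algebra, except possibly for the varieties of semilattices, which they left open.

I know of no later improvement of these results.

### New results

**Theorem 1.** *Let $\mathcal V$ be a locally finite variety of finite signature.*

(a) *If $\mathcal V$ has no Taylor term, then* CRT$(\mathcal V)$ *is coNP-complete.*

(b) *If $\mathcal V$ has a Taylor term, then* CRT$(\mathcal V)$ *is decidable in deterministic time $N^{O(\log^2N)}$, where $N$ is the input size.*

(c) *If $\mathcal V$ has a Taylor term and, up to isomorphism, finitely many finite subdirectly irreducible members, then* CRT$(\mathcal V)$ *is in P.*

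Thus, unless all of NP has quasi-polynomial algorithms, CRT$(\mathcal V)$ is coNP-complete **exactly** when $\mathcal V$ has no Taylor term.

A *difference term* for a variety is a term $\mathsf d$ such that $\mathsf d(x,x,y)\approx y$, and $\mathsf d(a,b,b)\equiv a$ modulo $[\beta,\beta]$ whenever $(a,b)$ lies in a congruence $\beta$.

**Theorem 2.** *A single polynomial-time algorithm recognizes CR tuples in all finite algebras that generate a variety with a difference term. The term need not be supplied.*

All congruence modular varieties and all congruence meet-semidistributive (SD$(\wedge)$) varieties have difference terms [K]. So Theorem 2 contains all tractable cases of [CCZ]. It also covers all groups, rings, modules, lattices and semilattices. By Post's classification, a two-element algebra is essentially unary or has a semilattice, majority or Mal'cev term. This gives the missing dichotomy.

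**Corollary 3.** *If $\mathcal V$ is generated by a two-element algebra, then* CRT$(\mathcal V)$ *is coNP-complete when that algebra is essentially unary, and is in P otherwise.*

Theorem 1(b) does not follow from the CSP dichotomy theorem. Here the domain is part of the input, and the algorithms of Bulatov [Bu] and Zhuk [Z20] are exponential in the domain size (see [BHZ]). We therefore give a new CSP algorithm (Theorem 7). I do not obtain polynomial time in Theorem 1(b). Section 6 shows that doing so is equivalent to making Theorem 7 polynomial.

## 2. Preliminaries

A *weak near-unanimity operation* (WNU) is an idempotent operation $w$ of arity $m\ge3$ with
$$w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y).$$
It is *special* if $w(x,\dots,x,w(x,\dots,x,y))=w(x,\dots,x,y)$. For a locally finite variety, the following are equivalent: having a Taylor term, omitting type **1**, and having a special WNU term ([HM, Theorem 9.6], [MM]).

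An *instance* over a finite set $A$ consists of finitely many variables $v$, domains $D_v\subseteq A$, and relations $R_{uv}\subseteq D_u\times D_v$. We require that $R_{vu}=R_{uv}^{-1}$ and that $R_{vv}$ is equality on $D_v$. A *solution* is a tuple $t$ with $(t_u,t_v)\in R_{uv}$ for all $u,v$. Whenever we restrict a domain, we restrict the relations accordingly.

An instance is *path consistent* if $R_{uv}\subseteq R_{uz}\circ R_{zv}$ for all $u,v,z$. Its relations are then subdirect. Repeated intersection enforces path consistency in polynomial time. This preserves the solutions and invariance under any operation.

Given $\mathbf A,\theta_1,\dots,\theta_k$, put $\gamma_j=\theta_1\cap\dots\cap\theta_{j-1}$. Call $(j,a,b)$ *critical* if $2\le j\le k$ and $(a,b)\notin\gamma_j\circ\theta_j$. Let $P(j,a,b)$ be the instance
$$x_i\in a/\theta_i\ \ (i<j),\qquad x_j\in b/\theta_j,\qquad (x_i,x_l)\in\theta_i\vee\theta_l\ \ (i\ne l).$$
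It is invariant under all idempotent polynomial operations of $\mathbf A$.

**Lemma 4.** *The tuple is not CR if and only if $P(j,a,b)$ is satisfiable for some critical $(j,a,b)$.*

*Proof.* A solution of such an instance is a system whose first $j$ conditions have no common solution. Conversely, given an unsolvable system, take the least $j$ with this property. Let $a$ satisfy the first $j-1$ conditions, and let $b=a_j$. ∎

*Proof of Theorem 1(c).* Let $w$ be a WNU term, and let $\mathbf B$ be the product of the finite subdirectly irreducible members. For each pair $a\ne b$ in $A$, greedily find a congruence maximal among those omitting $(a,b)$. This gives a subdirect decomposition with $s\le|A|^2$ irreducible factors. By idempotence, the $w$-reduct of each factor embeds in $(B;w)$. So we obtain an embedding of $(A;w)$ into $(B;w)^s$.

Each $P(j,a,b)$ now becomes a polynomial-size CSP instance over the fixed set $B$, with explicitly listed $w$-invariant relations. These are solvable in polynomial time by the dichotomy theorem for infinite languages [Bu, Z18]. ∎

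## 3. Hardness: proof of Theorem 1(a)

We combine the partial assignments used in [CCZ] with an argument on bounded essential arity, of a kind familiar from promise CSPs.

### Algebras of polynomial size

Since $\mathcal V$ admits type **1**, it contains a finite algebra $\mathbf A$ with a nonzero strongly abelian congruence [HM, Chapter 5]. Fix a pair $a\neq b$ in that congruence. Strong abelianness gives, for every polynomial $p$ and all tuples over $\{a,b\}$,
$$p(a,\bar c)=p(b,\bar c')\ \Longrightarrow\ p(a,\bar e)=p(b,\bar e).\tag{1}$$

For a finite set $Y$, let $\mathbf F(Y)\in\mathcal V$ be the algebra of functions $\{a,b\}^Y\to A$ induced by polynomials. It is generated by the constants and the projections $x_y$.

Let $\operatorname{supp}f$ be the set of variables on which $f$ depends. By (1), $f(u)=f(u')$ forces $u$ and $u'$ to agree on $\operatorname{supp}f$. Hence
$$|\operatorname{supp}f|\le r:=\lfloor\log_2|A|\rfloor.$$
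Storing each function as a support and a table, we can construct $\mathbf F(Y)$ in time polynomial in $|Y|$.

A map $\pi:Y\to Z$ induces a homomorphism $\pi_*:\mathbf F(Y)\to\mathbf F(Z)$, given by $(\pi_*f)(u)=f(u\circ\pi)$. We use two immediate properties.

* $\operatorname{supp}\pi_*f\subseteq\pi(\operatorname{supp}f)$.
* If $\pi$ is injective on $S$, then $\pi_*$ is injective on the functions supported in $S$.

### The reduction

Put $q=2r^2$ and $M=(r+1)q$. Let $H$ be a graph on $[n]$, where we may assume $n>2Mr$. Let $Y$ be the set of proper 3-colourings of induced subgraphs with at most $2M$ vertices. Define $\pi_v:Y\to\{1,2,3\}\sqcup Y$ by
$$\pi_v(s)=\begin{cases}s(v)&\text{if }v\in\operatorname{dom}s,\\ s&\text{otherwise.}\end{cases}$$
For $I\subseteq[n]$ with $|I|\le M$, put
$$\pi_I=(\pi_v)_{v\in I},\qquad Y_I=\pi_I(Y),\qquad \Theta_I=\ker(\pi_I)_*.$$
All of this is computable in polynomial time. We show that $(\Theta_I)_I$ is a CR tuple of $\mathbf F(Y)$ exactly when $H$ is not 3-colourable.

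**Suppose $c$ is a proper 3-colouring.** Put $f_I=x_{c|_I}$. This is a system, because
$$f_I\mathrel{\Theta_I}x_{c|_{I\cup J}}\mathrel{\Theta_J}f_J.$$
A solution $f$ would satisfy $(\pi_v)_*f=x_{c(v)}$ for every $v$. Every vertex would then lie in the domain of a member of $\operatorname{supp}f$. This contradicts $n>2Mr$.

**Suppose $H$ is not 3-colourable.** Let $(f_I)$ be a system, and put $g_I=(\pi_I)_*f_I\in F(Y_I)$. If $J\subseteq I$, then $\Theta_I\subseteq\Theta_J$, so the projection $Y_I\to Y_J$ sends $g_I$ to $g_J$. Thus $|\operatorname{supp}g_I|$ is monotone in $I$.

Start with $I=\varnothing$, and add at most $q$ vertices whenever doing so increases this number. After at most $r$ steps we have $|I|\le rq$ and
$$|\operatorname{supp}g_{I\cup J}|=|\operatorname{supp}g_I|\qquad\text{whenever }|J|\le q.$$
For $J'\subseteq J$ with $|J|\le q$, projection therefore maps $\operatorname{supp}g_{I\cup J}$ bijectively onto $\operatorname{supp}g_{I\cup J'}$. So each $y\in\operatorname{supp}g_I$ has unique lifts $y^J\in\operatorname{supp}g_{I\cup J}$, and these are compatible. In other words, there is one tuple $(z_v)_{v\in[n]}$ with $y^J=(z_v)_{v\in I\cup J}$ for all $|J|\le q$.

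Since $q\ge2$, any two entries $z_u,z_v$ are realized together by an element of $Y$. If all entries were colours, they would properly colour $H$. Hence some $z_v$ is an element $\hat y\in Y$. Only $\hat y$ realizes this entry, so $\pi_u(\hat y)=z_u$ for every $u$.

Let $f\in F(Y)$ be obtained from $g_I$ by renaming each essential variable $y$ to $\hat y$. For $|J|\le q$, both $(\pi_{I\cup J})_*f$ and $g_{I\cup J}$ are supported on the lifts $y^J$, and both project to $g_I$. So they are equal. In particular, $(\pi_J)_*f=g_J$.

Finally, let $|K|\le M$. The supports of $(\pi_K)_*f$ and $g_K$ together have at most $2r$ elements. Some $J\subseteq K$ with $|J|\le\binom{2r}{2}\le q$ separates these elements. Both functions project to $g_J$, so they are equal. Thus $f$ solves the system.

This proves hardness. Membership in coNP is witnessed by an unsolvable system. ∎

## 4. Difference terms: proof of Theorem 2

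A *neighbourhood* of a finite algebra $\mathbf A$ is a set $U=e(A)$, where $e$ is a unary polynomial with $e^2=e$. The operations of the induced algebra $\mathbf A|_U$ are the restrictions of the polynomials that preserve $U$. A *snag* is a pair $0\neq1$ on which some binary polynomial acts as Boolean meet. Nilpotent algebras have no snags.

We use these facts from tame congruence theory.

* **(T1)** Restriction $\operatorname{Con}\mathbf A\to\operatorname{Con}\mathbf A|_U$ is a surjective lattice homomorphism. If $\alpha\prec\beta$ and $\alpha|_U\ne\beta|_U$, then $U$ contains an $(\alpha,\beta)$-minimal set, which is a neighbourhood. If $\beta/\alpha$ is nonabelian, that set contains a snag in $\beta\setminus\alpha$ [HM, Chapters 2, 4, 5].
* **(T2)** A locally finite variety is SD$(\wedge)$ if and only if no finite member has an abelian prime quotient [HM, Theorem 9.10].
* **(T3)** In a locally finite variety with a difference term, the algebra induced on a minimal set of an abelian prime quotient is Mal'cev and nilpotent. Indeed, the type is **2** and the tail is empty ([K], [KK, Corollary 2.10]), and bodies of type **2** are Mal'cev and nilpotent [HM, Chapter 4].

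We also use two algorithms, both polynomial even when the domain is part of the input.

* Path consistency decides instances invariant under the idempotent operations of a finite algebra generating an SD$(\wedge)$ variety [BK14, Ba].
* Instances invariant under a Mal'cev operation with a given table are decidable in polynomial time ([BD], and [L] for the dependence on the domain size).

Assume that $\mathbf A$ generates a variety with a difference term $\mathsf d$. Let $\gamma,\theta$ be congruences, and let $Q\le\mathbf A^2$ be reflexive. A neighbourhood $U$ *separates* if $Q\cap U^2\not\subseteq\gamma\circ\theta$. Localizing at a pair of relations in this way is an idea of Kearnes and Szendrei.

**Lemma 5.** *If $U$ is a minimal separating neighbourhood, then either $\mathbf A|_U$ generates an* SD$(\wedge)$ *variety, or it is Mal'cev and nilpotent.*

*Proof.* Write $U=r(A)$ with $r^2=r$, and suppose the first alternative fails.

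*First we find a neighbourhood $W\subseteq U$ with $|W|>1$ such that $\mathbf A|_W$ is Mal'cev and nilpotent.* By (T2), some $\mathbf C\le(\mathbf A|_U)^n$ has an abelian prime quotient. Let $\mathbf B\le\mathbf A^n$ be generated by $C$ and the constant tuples. Each element of $B$ is a polynomial of $\mathbf A$ applied coordinatewise to elements of $C$. Hence $r(B)=C$, and $\mathbf B|_C$ is polynomially equivalent to $\mathbf C$.

By (T1), some prime quotient $\alpha\prec\beta$ of $\mathbf B$ restricts to the abelian one. It is itself abelian, since $C$ contains no snag in $\beta\setminus\alpha$. By (T1) and (T3), $C$ contains a nontrivial neighbourhood $X$ of $\mathbf B$ such that $\mathbf B|_X$ is Mal'cev and nilpotent.

Choose a coordinate projection $W$ of $X$ with $|W|>1$. Polynomials of $\mathbf B$ project to polynomials of $\mathbf A$, and all polynomials of $\mathbf A$ arise in this way. So $W\subseteq U$ is a neighbourhood, and $\mathbf A|_W$ is a quotient of $\mathbf B|_X$.

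*Now we show that $W=U$.* Suppose not. Write $W=e(A)$ with $e^2=e$, and choose $(a,b)\in(Q\cap U^2)\setminus(\gamma\circ\theta)$. By minimality of $U$, there is $u$ with $e(a)\mathrel\gamma u\mathrel\theta e(b)$. Replacing $u$ by $e(u)$, assume $u\in W$. Define
$$f(x)=r\bigl(\mathsf d(u,e(x),x)\bigr).$$
Then $f(a)\mathrel\gamma a$ and $f(b)\mathrel\theta b$, and the same holds for every power of $f$. So the range of the idempotent power of $f$ separates. By minimality this range is $U$, so some power of $f$ is the identity on $U$.

Now let $\beta$ be the congruence of $\mathbf A$ generated by $W^2$, and take $\alpha\prec\beta$. There is $y\in W$ with $(y,u)\notin\alpha$. Since $W$ has no snag, (T1) gives $[\beta,\beta]\le\alpha$. Therefore
$$f(y)=r(\mathsf d(u,y,y))\mathrel\alpha u=f(u).$$
Iterating $f$ gives $y\mathrel\alpha u$, a contradiction. ∎

We can generate subalgebras of $\mathbf A^3$ and $\mathbf A^4$ in polynomial time. When the generators are the constants and one or two further tuples, we can store with each generated tuple the table of a unary or binary polynomial producing it.

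**Lemma 6.** *Suppose $Q\not\subseteq\gamma\circ\theta$. In polynomial time we can find a minimal separating neighbourhood $U$, and decide whether any given instance $P(j,a',b')$ has a solution in $U^k$.*

*Proof.* Start with $U=A$ and $r=\mathrm{id}$. Search for a pair $(a,b)\in(Q\cap U^2)\setminus(\gamma\circ\theta)$, distinct $y,y'\in U$, and a unary polynomial $f$ with
$$f(a)=a,\qquad f(b)=b,\qquad f(y)=f(y').$$
For each choice of $a,b,y,y'$, this is a computation in $\mathbf A^4$. If $U$ is not minimal, such data exist: take a retraction onto a smaller separating neighbourhood. If they exist, replace $r$ by the idempotent power $(rf)^{|A|!}$, computed by repeated squaring. Its range is a smaller separating neighbourhood. Repeating this gives a minimal $U$.

Fix $(a,b)$ as above for this $U$. By a computation in $\mathbf A^3$, search for one binary polynomial $p$ with
$$p(a,a)=a,\qquad p(a,b)=p(b,a)=b.$$
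If one is found, test whether $x\cdot y=rp(x,y)$ is a quasigroup operation on $U$. If it is, then $(x/(y\backslash y))\cdot(y\backslash z)$ is a Mal'cev operation. It preserves the restricted congruences, because finite subgroupoids of quasigroups are subquasigroups. Being idempotent, it also preserves their classes. In this case use the Mal'cev algorithm. Otherwise use path consistency.

By Lemma 5, it remains to show that the search and the test succeed when $\mathbf A|_U$ is nilpotent with a Mal'cev operation $\mu$. The search succeeds because $\mu(x,a,y)$ qualifies. For whichever $p$ is found, the map $x\mapsto x\cdot a$ fixes $a$ and $b$. By minimality of $U$, it permutes $U$.

Suppose $x\cdot c=y\cdot c$ with $x\neq y$. In a central series of $\mathbf A|_U$, choose consecutive terms $\zeta<\zeta'$ with $(x,y)\in\zeta'\setminus\zeta$. Centrality gives $x\cdot a\mathrel\zeta y\cdot a$. Iterating the permutation gives $x\mathrel\zeta y$, a contradiction. So all right translations are permutations. The same argument applies to left translations. ∎

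*Proof of Theorem 2.* For each critical $(j,a_0,b_0)$, apply Lemma 6 with $\gamma=\gamma_j$, $\theta=\theta_j$ and
$$Q=\{(f(a_0),f(b_0)):f\in\operatorname{Pol}_1\mathbf A\}.$$
Obtain $U=r(A)$, choose $(a,b)\in(Q\cap U^2)\setminus(\gamma_j\circ\theta_j)$, and test whether $P(j,a,b)$ has a solution in $U^k$.

If some test succeeds, the tuple is not CR by Lemma 4. Conversely, suppose $t$ solves $P(j,a_0,b_0)$, and write $(a,b)=(f(a_0),f(b_0))$. Then $rf(t)$ solves $P(j,a,b)$ in $U^k$, so this test succeeds. ∎

## 5. A quasi-polynomial CSP algorithm

**Theorem 7.** *Fix a locally finite variety $\mathcal W$ whose only basic operation is an $m$-ary special WNU $w$. Given $\mathbf A\in\mathcal W$ of size $d\ge2$ and a $w$-invariant instance over $A$ with $n$ variables, satisfiability is decidable in time*
$$(nd)^{O(\log d\,\cdot\,\log(nd))}.$$

Theorem 1(b) follows from this and Lemma 4, by taking reducts to a special WNU term.

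Steps 1–3 of the algorithm follow Zhuk, with a balancing rule added in Step 2. Step 4 replaces his treatment of the linear case.

### 5.1 Algebraic tools

Write $\mathbf Z_p=(\mathbb Z_p;x_1+\dots+x_m)$ for primes $p\mid m-1$. In a product of such algebras, $w(x,y,\dots,y,z)=x-y+z$. So the nonempty subuniverses are exactly the cosets.

Let $B$ be a nonempty subuniverse of a finite algebra $\mathbf D$.

* $B$ is *absorbing* if some ternary term takes a value in $B$ whenever at least two arguments lie in $B$. This includes binary absorbing subuniverses.
* $B$ is an *ideal* if $w$ takes a value in $B$ whenever some argument lies in $B$. Ideals are absorbing, and surjective homomorphisms map ideals to ideals.
* $B$ is a *center* if $B=\{a:\{a\}\times E\subseteq R\}$ for some subdirect $R\le\mathbf D\times\mathbf E$. Here $\mathbf E$ must be a finite algebra whose operation is a special WNU, with no proper binary absorbing subuniverse.

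Take a path-consistent instance and a connected graph on some of its variables. Keep only those variables and the constraints on the edges. This subinstance is *linked* if any two values of any variable are connected by a walk through its relations. The instance is *irreducible* if every such subinstance is linked or has a subdirect solution set. This is Zhuk's definition, specialized to binary instances. Path consistency implies his cycle-consistency.

We use the following results on finite algebras with a special WNU.

* **(Z1)** Centers are absorbing. A nontrivial algebra without proper absorbing subuniverses has a nontrivial quotient that is polynomially complete or isomorphic to some $\mathbf Z_p$ [Z20, Theorem 5.1 and Section 7].
* **(Z2)** In a path-consistent irreducible instance, restricting a domain to a center preserves satisfiability. If no domain has a proper absorbing subuniverse, so does restricting a domain to a class of a congruence with polynomially complete quotient [Z20, Theorems 5.5 and 5.6].
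* **(Absorption theorem)** A subdirect product of two algebras without proper absorbing subuniverses is the full product if it is connected as a bipartite graph ([BK12], in the ternary form of [BBBKZ]).
* **(Loop lemma)** A subdirect subuniverse of $\mathbf D^2$ that has a closed walk with one more forward than backward edge contains a loop $(a,a)$ [BKN, BK12].

The next lemma is known; see [Z18, BBBKZ]. We include its derivation from (Z2).

**Lemma 8.** *In a path-consistent irreducible instance, restricting $D_v$ to an absorbing subuniverse $B$ preserves satisfiability.*

*Proof.* The algebra $\mathbf A$ has a cyclic term $c$ of some odd prime arity $p$ [BK12]. Boolean $p$-ary majority is a composition of ternary majorities. The same composition of the absorbing term gives a term $g$ that maps a tuple in $D_v^p$ into $B$ whenever more than half of its entries lie in $B$. Applying $c$ to the cyclic shifts of $g$ gives a cyclic term $c'$ with the same property.

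Interpret $c'$ as majority on $\{0,1\}$. It then preserves $(D_v\times\{0\})\cup(B\times\{1\})$. Choose a special WNU term $w'$ of $(A\times\{0,1\};c')$. All binary terms on $\{0,1\}$ are projections, so $B$ is a center of $(D_v;w')$. Apply (Z2) with $w'$. ∎

**Lemma 9.** *The maximal congruences of a finite $\mathbf D\in\mathcal W$, and all its homomorphisms onto algebras $\mathbf Z_p$, can be listed in polynomial time.*

*Proof.* The homomorphisms to $\mathbf Z_p$ form the solution space of a linear system. Let $1,f_1,\dots,f_s$ be a basis. The image of $(f_1,\dots,f_s)$ is a coset contained in no hyperplane, so $p^s\le|D|$. Hence we can list them all.

An abelian simple quotient is affine, since it is finite and has a Taylor term [HM]. The WNU identities give $w=c(x_1+\dots+x_m)$ with $mc=1$. Speciality gives $c^2=c$, so $c=1$. Such a quotient is therefore some $\mathbf Z_p$.

For the other quotients, compute a maximal chain $\alpha_0\prec\dots\prec\alpha_l$ in $\operatorname{Con}\mathbf D$. For each $i<l$, greedily find $\delta_i$ maximal subject to $\delta_i\wedge\alpha_{i+1}=\alpha_i$. Let $\tau$ be a maximal congruence with nonabelian quotient, and choose $i$ with $\tau\wedge\alpha_{i+1}=\alpha_i$.

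Both $\tau$ and $\delta_i$ centralize $\alpha_{i+1}$ modulo $\alpha_i$, hence so does their join. If $\delta_i\not\le\tau$, this join is $1$, so $\alpha_{i+1}/\alpha_i$ is abelian. The perspective prime quotient $1/\tau$ is then abelian as well [HM, Lemma 6.2], a contradiction. Thus $\tau=\delta_i$, and it suffices to test each $\delta_i$ for maximality. ∎

**Lemma 10.** *Let $C$ be an ideal of $Q\le\mathbf D^2$, and suppose $C$ is subdirect. If $Q$ has a loop, then so does $C$.*

*Proof.* Take $(a,a)\in Q$ and $(a,b),(c,a)\in C$. Put $b'=w(b,a,\dots,a)$ and $c'=w(a,c,a,\dots,a)$. Applying $w$ to these pairs shows that $(a,b')$, $(c',b')$ and $(c',a)$ lie in $C$. Apply the loop lemma to the walk $a\to b'\leftarrow c'\to a$. ∎

### 5.2 The recursion and Steps 1–3

For a set $Y$ of variables, put $\operatorname{wt}(Y)=\sum_{v\in Y}(|D_v|-1)$. The *weight* $\Phi$ of the current instance $P$ is the weight of all its variables. Instances with an empty domain or with $\Phi=0$ are decided directly. Set
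$$\varepsilon=\frac1{4\,(1+\log_2(3d^3))}.$$
An invariant instance over $A$ with at most $n$ variables is *light* if it has an empty domain or weight at most $(1-\varepsilon)\Phi$. Weight at most $3\Phi/4$ suffices.

The algorithm works in *rounds*. A round takes polynomial time, apart from polynomially many recursive calls on light instances. It ends as soon as it decides $P$, or shrinks a domain or relation to a proper subuniverse while preserving satisfiability.

There are $O(n^2d^2)$ rounds per call, and the recursion depth is $O(\varepsilon^{-1}\log(nd))$. This gives the bound in Theorem 7. It remains to describe one round.

**Step 1.** If $P$ is not path consistent, shrink it.

**Step 2.** For each variable $v$ and each maximal congruence $\tau$ of $\mathbf D_v$, do the following. Let $X$ consist of the variables $u$ for which the images $R_{vu}[E]$ of the $\tau$-classes $E$ are pairwise disjoint. Let $P_E$ be the instance on $X$ with domains $R_{vu}[E]$ and the constraints inherited from $P$.

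* *Some $P_E$ has weight greater than $\Phi/2$.* For every other class $E'$, restricting $P$ to the domains $R_{vu}[E']$, $u\in X$, gives weight less than $\Phi/2$. Solve these instances. If one is satisfiable, accept. Otherwise replace $D_v$ by $E$.
* *All $P_E$ have weight at most $\Phi/2$.* Use light calls to find which values extend to solutions of the instances $P_E$. Taking unions over $E$ gives the unary projections of the solution set of the subinstance on $X$. These are subuniverses. If one is proper, shrink that domain to it.

If the round has not ended, then $P$ is irreducible. To see this, take a connected subinstance that is not linked at some variable $v$. Its closed paths at $v$ define reflexive subuniverses of $\mathbf D_v^2$, closed under composition and converse. Their union is a proper congruence, and so lies in a maximal congruence $\tau$.

By path consistency, $R_{vu}$ is contained in the composite of the relations along any path from $v$ to $u$. So every variable of the subinstance belongs to the set $X$ for $(v,\tau)$. Its solution set is therefore subdirect.

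**Step 3.** Search for a proper absorbing subuniverse of a domain. The variety $\mathcal W$ has finitely many ternary terms up to equivalence. For each term and each element, a closure computation finds the least subuniverse that contains the element and absorbs with respect to the term. If one is proper, restrict to it, using Lemma 8.

If there is none, but some domain has a simple quotient not isomorphic to any $\mathbf Z_p$, then that quotient is polynomially complete by (Z1). Restrict to one of its classes, using (Z2).

### 5.3 Preparing Step 4

We may now assume that no domain has a proper absorbing subuniverse, and that every simple quotient of a domain is some $\mathbf Z_p$.

Let $h_v:D_v\to G_v$ be the quotient map modulo the intersection of all maximal congruences. Then $G_v$ is isomorphic to a product of algebras $\mathbf Z_p$, and it is nontrivial if $|D_v|>1$. Every homomorphism $\mathbf D_v\to\mathbf Z_p$ factors through $h_v$. Put $G=\prod G_v$ and $h=\prod h_v$. We handle subgroups and cosets in $G$ by Gaussian elimination, one prime at a time.

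A proper subdirect relation $Z\le\mathbf D_u\times\mathbf D_v$ is disconnected, by the absorption theorem. Its components identify nontrivial quotients of the two domains. Passing to a simple quotient gives homomorphisms $f,g$ onto the same $\mathbf Z_p$ with
$$f(a)=g(b)\qquad\text{for all }(a,b)\in Z.\tag{2}$$

**Lemma 11 (branching).** *Suppose we know the following:*

* *a set $Y$ of variables with $\operatorname{wt}(Y)\ge\Phi/2$;*
* *for each $v\in Y$, a nonconstant homomorphism $g_v$ from $\mathbf D_v$ to a product of algebras $\mathbf Z_p$;*
* *a coset $\Lambda$ of size at most $3d^3$ containing $(g_v(t_v))_{v\in Y}$ for every solution $t$ of $P$.*

*Then we can end the round.*

*Proof.* For $\ell\in\Lambda$, let $P_\ell$ be $P$ with each $D_v$, $v\in Y$, restricted to $g_v^{-1}(\ell_v)$. Solve all light $P_\ell$, and call the other points $\ell$ *heavy*. We have decided $P$ unless all light instances are unsatisfiable and some point is heavy.

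Choose at most $1+\log_2|\Lambda|$ heavy points that generate a coset containing all heavy points. Each chosen point reduces the weight by less than $\varepsilon\Phi$. So these reductions sum to less than $\Phi/4$.

If two chosen points differ at $v$, one of them removes at least half of $D_v$. If this happened for every $v\in Y$, the reductions would sum to at least $\Phi/4$. Hence all heavy points have the same value $\ell_v$ at some $v\in Y$. Replace $D_v$ by $g_v^{-1}(\ell_v)$. ∎

For a variable $z$, let
$$N(z)=\{v:R_{zv}\ne D_z\times D_v\}.$$
For each $v\in N(z)$, find homomorphisms $f_v,g_v$ satisfying (2) on $R_{zv}$. If $\operatorname{wt}(N(z))\ge\Phi/2$, apply Lemma 11 with $\Lambda=\{(f_v(c))_v:c\in D_z\}$. We may therefore assume
$$\operatorname{wt}(N(z))<\Phi/2\qquad\text{for every }z.\tag{3}$$

**Light points.** The weight of a point $\ell\in G$ is $\sum_v(|h_v^{-1}(\ell_v)|-1)$. Call $\ell$ *light* if this is at most $3\Phi/4$.

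On a coset, each coordinate is uniformly distributed over its projection. So the average weight on a coset is computable, and is at most
$$\Phi-\tfrac12\operatorname{wt}(\{v:\text{coordinate }v\text{ is nonconstant on the coset}\}).\tag{4}$$
We can find a point of at most average weight by fixing coordinates one at a time without increasing the average.

**Adding one constraint.** An *edge* is a pair of distinct variables. For a set $F$ of edges, let $T_F\le\prod\mathbf D_v$ consist of the tuples that satisfy the constraints on those edges.

**Lemma 12.** *Suppose $T=T_F$ is subdirect and $L=h(T)$ is known. Let $xy$ be an edge, let $T'=T_{F\cup\{xy\}}$, and let $z$ be a variable. In polynomial time with light calls, we can either end the round or do all of the following:*

(a) *compute $h(T')$;*

(b) *decide whether $\operatorname{pr}_zT'=D_z$;*

(c) *compute $\operatorname{pr}_zT'$, provided $x\notin N(z)$.*

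*Proof.* Every solution of $P$ lies in $T$. We can therefore shrink a relation unless
$$(h_u\times h_v)(R_{uv})\subseteq\operatorname{pr}_{uv}L\qquad\text{for all }u,v.\tag{5}$$
Assume (5).

For $q\in\operatorname{pr}_{xyz}T$, the set
$$M_q=\{h(t):t\in T,\ (t_x,t_y,t_z)=q\}$$
is a coset of a subgroup $K_q$. For other triples put $M_q=\varnothing$. For a light point $\ell$, one light call decides whether $\ell\in M_q$.

Applying $w$ gives
$$K_{w(q_1,\dots,q_m)}\supseteq K_{q_1}+\dots+K_{q_m}.$$
Thus there is a largest subgroup $K$ among the $K_q$, and
$$J=\{t\in T:K_{(t_x,t_y,t_z)}=K\}$$
is an ideal of $T$.

*Finding a large subgroup of $K$.* Start with $K_0=0$. While $L$ contains more than $3d^3$ cosets of $K_0$, choose a subgroup $K_1$ with $K_0\le K_1\le L-L$ whose index in $L-L$ lies in $(3d^3,3d^4]$. This is possible because all primes involved are at most $d$.

By (4) and subdirectness, the average weight on $L$ is at most $\Phi/2$. By Markov's inequality, at least a third of the $K_1$-cosets in $L$ have average weight at most $3\Phi/4$. So we can find more than $d^3$ light points in distinct $K_1$-cosets. Two of them lie in the same $M_q$, and light calls identify such a pair. Their difference lies in $K\setminus K_0$. Adjoin it to $K_0$.

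After at most $n\log_2d$ iterations, $K_0\le K$ has at most $3d^3$ cosets in $L$.

*The tests.* Let $Y$ consist of the variables $v$ with $|D_v|>1$ and $\operatorname{pr}_vK_0=0$. If $\operatorname{wt}(Y)\ge\Phi/2$, apply Lemma 11 to $\operatorname{pr}_YL$. Otherwise, by (4), we can choose a light point in every $K_0$-coset of $L$.

Test whether $\ell\in M_{(a,b,c)}$ for each chosen point $\ell$, each $(a,b)\in R_{xy}$, and each $c\in D_z$. Let $L'$ be the union of the cosets $\ell+K_0$ from successful tests. Let $E$ be the set of values $c$ from successful tests.

For $t\in J$, the set $M_{(t_x,t_y,t_z)}$ contains all of $h(t)+K_0$. Consequently
$$h(J\cap T')\subseteq L',\qquad \operatorname{pr}_z(J\cap T')\subseteq E\subseteq\operatorname{pr}_zT'.\tag{6}$$
If $T'$ is empty, then $L'$ and $E$ are empty, which gives the correct answers. Assume $T'\neq\varnothing$.

*Parts (a) and (b).* For $S\subseteq T$, define
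$$\Gamma(S)=\{(t_x,a):t\in S,\ (a,t_y)\in R_{xy}\}\subseteq D_x^2.$$
This relation has a loop exactly when $S$ meets $T'$. The relation $\Gamma(J)$ is an ideal of the subdirect relation $\Gamma(T)$. Since $\mathbf D_x$ has no proper ideal, $\Gamma(J)$ is subdirect. By Lemma 10, $J\cap T'$ is nonempty, and so is an ideal of $T'$.

A coset has no proper ideal, so $h(J\cap T')=h(T')$. This set is a union of $K$-cosets, and it contains every successful $\ell$. Together with (6), this gives $L'=h(T')$.

If $\operatorname{pr}_zT'=D_z$, then the ideal $\operatorname{pr}_z(J\cap T')$ equals $D_z$. So (6) shows that $\operatorname{pr}_zT'=D_z$ exactly when $E=D_z$.

*Part (c).* Suppose $R_{xz}=D_x\times D_z$. We claim that the subdirect relations
$$Z_1=\operatorname{pr}_{xz}T,\qquad Z_2=R_{xy}\circ\operatorname{pr}_{yz}T$$
are also full. An equation (2) on $Z_1$ would hold on $R_{xz}$ by (5), which is impossible.

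Suppose an equation $f(a)=g(c)$ as in (2) holds on $Z_2$. Then $f(a)=g(t_z)$ whenever $t\in T$ and $(a,t_y)\in R_{xy}$. By subdirectness, this common value depends only on $t_y$. It defines a homomorphism $e:\mathbf D_y\to\mathbf Z_p$. We have $f=e$ on $R_{xy}$, and $e=g$ on $R_{yz}$ by (5). Path consistency gives $f=g$ on $R_{xz}$, again impossible. This proves the claim.

The product $\mathbf D_x\times\mathbf D_z$ has no proper ideal. Indeed, an ideal projects onto $D_z$, and each of its fibres is an ideal of $\mathbf D_x$. So $Z_1$ and $Z_2$ remain full when $T$ is replaced by $J$.

For $c\in D_z$, let $T^c$ and $J^c$ be the subsets of $T$ and $J$ defined by $t_z=c$. We have just shown that the ideal $\Gamma(J^c)$ of $\Gamma(T^c)$ is subdirect. By Lemma 10, if $T^c$ meets $T'$, then so does $J^c$. Now (6) gives $E=\operatorname{pr}_zT'$. ∎

### 5.4 Step 4

Start with $F=\varnothing$, for which $h(T_F)=G$. Add the edges one at a time, applying Lemma 12(a),(b) for every $z$, as long as $T_F$ stays subdirect. If it stays subdirect to the end, accept. If it ever becomes empty, reject.

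Otherwise we obtain $F$ and $z$ with
$$\varnothing\ne\operatorname{pr}_zT_F\ne D_z.$$
In particular, $z\in N(z)$. It suffices to compute $\operatorname{pr}_zT_F$, since we can then shrink $D_z$ to it. There are two cases.

* *Every edge of $F$ lies inside $N(z)$.* Compute the projection by calls on instances with variable set $N(z)$. These are light by (3).
* *Some edge $xy\in F$ has $x\notin N(z)$.* Restart from the empty set and add the edges of $F$, with $xy$ last. If the solution set stays subdirect before the last edge, Lemma 12(c) computes $\operatorname{pr}_zT_F$. Otherwise we obtain a new pair $(F,z)$ with strictly smaller $F$, and repeat the case distinction.

There are at most $n^2$ restarts. This completes the round, and proves Theorem 7 and Theorem 1(b). ∎

## 6. The remaining gap

**Proposition 13.** *Theorem 1(b) holds with polynomial time for every $\mathcal V$ if and only if Theorem 7 holds with polynomial time for every $\mathcal W$.*

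*Proof.* One direction follows from Lemma 4. For the other, fix $\mathcal W$. Extend each $\mathbf A\in\mathcal W$ by an element $\infty$, and let $w$ return $\infty$ whenever some argument is $\infty$. The algebras $\mathbf A^\infty$ satisfy every identity of $\mathcal W$ that has the same variables on both sides. So they generate a locally finite variety $\mathcal V$ with a WNU term.

Given an instance $P$ with $n$ variables, take a projective plane $\Pi$ of prime order between $n$ and $2n$. Identify the variables with points of the form $(i,i^2)$, so that no three are collinear. Fix $a_0\in A$.

Let $\mathbf B\le(\mathbf A^\infty)^\Pi$ consist of the tuples $t$ with the following properties:

* the support $\{i:t_i\neq\infty\}$ is empty, a point or a line;
* $t$ takes the value $a_0$ at every point of its support that is not a variable;
* $(t_u,t_v)\in R_{uv}$ for all variables $u,v$ in its support.

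This algebra has polynomial size. For each line $\ell$, let $\theta_\ell$ be agreement on $\ell$. Replacing all entries outside $\ell$ by $\infty$ preserves $B$. Hence $\theta_\ell\vee\theta_{\ell'}$ is agreement on $\ell\cap\ell'$.

A system therefore glues to a tuple on $\Pi$ whose support contains the line through any two of its points. Such a support is empty, a point, a line, or all of $\Pi$. In the first three cases the tuple lies in $B$ and solves the system. In the last case the system is unsolvable, and the tuple gives a solution of $P$. Every solution of $P$ arises in this way. Thus $(\theta_\ell)_\ell$ is CR exactly when $P$ is unsatisfiable. ∎
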